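\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
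\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\nilp}{\mathrm{Nilp}}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\oo}{\mathcal O}
\newcommand{\Gd}{\check G}
\newcommand{\Md}{\check M}
\newcommand{\gd}{\check{\mathfrak g}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Gm}{\mathbb G_m}

\title[Descent of the categorical Langlands conjecture]{On the descent of the $\ell$-adic categorical Langlands conjecture to Levi subgroups and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
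We show that the categorical local Langlands conjecture of Fargues and Scholze for a quasi-split group implies the conjecture for all its Levi subgroups, with rational, modular or integral coefficients. We show that full faithfulness passes to the quotient by any central torus, with no cohomological or banality condition. Under a good filtration hypothesis we determine the essential image for such a quotient, also integrally. In characteristic $0$ the conjecture therefore passes to every reductive quotient of a parabolic subgroup by a smooth connected normal subgroup. As an application, the integral conjecture holds for all $\GL_n$ if and only if it holds for infinitely many $\PGL_n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a non-archimedean local field $E$ and a quasi-split connected reductive group $G$ over $E$. A classical local Langlands correspondence for $G$ should contain the correspondences for many smaller groups. If $D\subset G$ is a central torus, one reaches $G/D$ through the representations on which $D(E)$ acts trivially. If $M\subset G$ is a Levi subgroup, one twists a representation of $M(E)$ by a very ramified character and induces it to $G(E)$. Such a twist forces the centralizer of the parameter into $\Md$, so no information should be lost; compare \cite{Dat17}. We prove that the categorical conjecture is hereditary in both ways.

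Let $X_G=Z^1(W_E,\Gd)/\Gd$ be the stack of $L$-parameters over the coefficient ring $\Lambda$. A Whittaker datum $(U,\psi)$ gives the sheaf $\W_G=i_{1!}\cind_{U(E)}^{G(E)}\psi$ on $\Bun_G$. The spectral action gives a functor
\[
a_G=-*\W_G\colon\IndPerf^{\qc}(X_G)\to\D(\Bun_G),
\]
and we denote its right adjoint by $c_G$.

\begin{conjecture}[{\cite[Conjecture X.3.5]{FS}}]\label{conj}
\leavevmode
\begin{enumerate}
\item The restriction of $c_G$ to $\D(\Bun_G)^\omega$ is fully faithful.
\item Its essential image is $\Coh^{\qc}_{\nilp}(X_G)$.
\end{enumerate}
\end{conjecture}

The closest earlier result is due to Zou \cite[Theorem 1.6]{Zou26}, and concerns a central torus $D$ with $H^1(E,D)=0$. Part (1) descends from $G$ to $G/D$ if the primes that are not banal for $D$ are invertible in $\Lambda$, and the whole conjecture descends if $\ell\in\Lambda^\times$. Dillery and Eteve \cite{DE} use that work to study rigid inner forms, and report that a version without the condition on $H^1$ has been announced. Our first result treats Levi subgroups. Throughout, the smaller group carries the induced Whittaker datum.

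\begin{theorem}[Section \ref{sec:levi}]\label{thm:levi}
If Conjecture \ref{conj} holds for $G$, then it holds for every standard Levi subgroup of $G$.
\end{theorem}

No condition on $\ell$ or $E$ is imposed beyond those needed to state the conjecture, and we do not assume that $c_G$ is compatible with Eisenstein series. The induction principle of Hansen and Mann \cite{HM} goes in the opposite direction and takes the conjecture for proper Levi subgroups as a hypothesis. Theorem \ref{thm:levi} shows that this hypothesis is necessary.

Following Orlov \cite{Orl}, call $F\in\Coh^{\qc}(X)$ \emph{homologically finite} if $\RHom(F,F')$ is bounded for all $F'\in\Coh^{\qc}(X)$. These objects form a thick subcategory $\Coh^{\hf}(X)$. We also consider the condition
\begin{equation}\tag{GF}
\ell\in\Lambda^\times,\quad\text{or the $\Gd$-module $\Sym(\gd)$ has a good filtration over $\overline{\mathbb F}_\ell$.}
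\end{equation}
It holds for $\GL_n$ at every $\ell$, and for any group at very good $\ell$. It passes to Levi subgroups. See \cite[II.4]{Jan}.

\begin{theorem}[Section \ref{sec:tori}]\label{thm:tori}
Let $D\subset G$ be any central torus and let $G'=G/D$.
\begin{enumerate}
\item If Conjecture \ref{conj}(1) holds for $G$, then it holds for $G'$.
\item If $G$ satisfies Conjecture \ref{conj} and \textup{(GF)}, then $c_{G'}$ induces an equivalence $\D(\Bun_{G'})^\omega\simeq\Coh^{\hf}(X_{G'})$.
\item If in addition $\ell\in\Lambda^\times$, or $(D\cap G_{\der})(E)$ has no element of order $\ell$, then Conjecture \ref{conj} holds for $G'$.
\end{enumerate}
\end{theorem}

Part (1) confirms the expectation of \cite[Remark 1.7]{Zou26}. Together the two theorems give our main result.

\begin{theorem}\label{thm:main}
Assume Conjecture \ref{conj} for $G$. Let $H$ be a reductive quotient of a standard parabolic subgroup of $G$ by a smooth connected normal subgroup. Then $H=M/D$ for a standard Levi subgroup $M$ and a central torus $D\subset M$, and Conjecture \ref{conj}(1) holds for $H$. The full conjecture holds for $H$ in each of the following cases:
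\begin{enumerate}
\item $\ell\in\Lambda^\times$;
\item $D=1$;
\item $M$ satisfies \textup{(GF)} and $(D\cap M_{\der})(E)$ has no element of order $\ell$.
\end{enumerate}
Whenever $M$ satisfies \textup{(GF)}, the essential image of $\D(\Bun_H)^\omega$ is $\Coh^{\hf}(X_H)$.
\end{theorem}

\begin{remark}
This stops short of descent to all reductive quotients with all coefficients. We do not treat disconnected kernels. Without (GF) we only describe the essential image by generators (Lemma \ref{lem:image}). If $(D\cap M_{\der})(E)$ has $\ell$-torsion, we determine the image under (GF), but we do not claim that it is all of $\Coh^{\qc}_{\nilp}$.
\end{remark}

The proof of Theorem \ref{thm:levi} uses the centers of both $M$ and $\Md$. Twisting by a character with values in $Z(\Md)$ identifies any component of $X_M$ with a component of $X_G$, and over it the Eisenstein functor commutes with Hecke operators. In particular it commutes with translation by $Z(M)$-bundles. As in the proof of \cite[Theorem IX.7.2]{FS}, such translations move a compact sheaf to a very unstable region, where the Eisenstein functor is an extension by zero. The conjecture for $G$ then forces this functor to be an equivalence that preserves Whittaker sheaves. For Theorem \ref{thm:tori} we start from the ideas of \cite{Zou26}. We replace banality by a duality between invariants and coinvariants for $D(E)$, and we find the image by approximating coherent sheaves by Koszul objects.

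In the last section we apply this to $\PGL_n$. In particular, the conjecture for $\PGL_{n+1}$ implies the conjecture for $\GL_n$, which is a converse to descent up to a shift in rank.

\subsection{Notation}
\begin{itemize}
\item The residue field of $E$ is $\mathbb F_q$, of characteristic $p\neq\ell$, and $\Gamma$ is the absolute Galois group. We fix a finite quotient $Q$ of $W_E$ through which it acts on $\Gd$.
\item $\Lambda$ is a $\mathbb Z_\ell[\mu_{p^\infty}]$-algebra with a chosen $\sqrt q$. We assume that it is a field or a discrete valuation ring of mixed characteristic $(0,\ell)$. Unless $\ell\in\Lambda^\times$, we assume $\ell\nmid|\pi_0(Z(G))|$. This passes to Levi subgroups and to quotients by central tori.
\item $\D$ is the motivic six-functor formalism of \cite{Sch} base changed to $\Lambda$, as in \cite{HHS,Zou26}. On $\Bun_G$ it agrees with $\D_{\mathrm{lis}}$ of \cite{FS}. A sheaf on $\Bun_G$ is compact if and only if it has finite support and compact stalks. We regard $\D(G(E))$ as a subcategory via $i_{1!}$.
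\item For $Y\subset X_G$ open and closed, a subscript $Y$ denotes the direct factor cut out by $\oo_Y$ under the spectral action. The connected components of $X_G$ are quasi-compact, and Conjecture \ref{conj} can be checked over each of them.
\item $\rho\colon\IndPerf^{\qc}(X_G)\to\QCoh(X_G)$ is the tautological functor and $j$ is its right adjoint. By the resolution property, $\rho j\cong\mathrm{id}$ on bounded below complexes. Coherent complexes are embedded in $\IndPerf^{\qc}$ by $j$.
\item Singular support is as in \cite[VIII.2.2]{FS}, following \cite{AG}. If $Z\subset Z^1(W_E,\Gd)$ is quasi-compact, open and closed, then $\Sing(Z)\subset Z\times\gd^*$ has fibers $H^0(W_E,\gd^*(1))$. For coherent $F,F'$ the graded $\oo(\Sing Z)$-module $\Ext_Z^*(F,F')$ is finitely generated and is supported on the singular support of $F$. An element of $\gd^*$ is nilpotent if its orbit closure contains $0$.
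\end{itemize}

\section{Spectral preparations}
We first give a presentation of $\Perf$ that lets us work in homotopy categories. Let $Y\subset X_G$ be quasi-compact, open and closed. Let $\T_Y\subset\Perf(Y)$ be the full subcategory of bundles attached to representations of $\Gd\rtimes Q$ that are tilting over $\Gd$. An \emph{excursion map} between two of them is a composite
\[
V\xrightarrow{\alpha}V_I\xrightarrow{(\gamma_i)_{i\in I}}V_I\xrightarrow{\beta}V'.
\]
Here $V_I$ is a representation of $(\Gd\rtimes Q)^I$, the maps $\alpha,\beta$ are equivariant for the diagonal $\Gd$, and the $\gamma_i\in W_E$ act through the universal parameter.

\begin{lemma}\label{lem:tilt}
For $V,V'\in\T_Y$, the complex $\RHom(V,V')$ lies in degree $0$ and is spanned by excursion maps. A colimit-preserving functor from $\IndPerf(Y)$ to a stable presentable category is determined by its restriction to $\T_Y$.
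\end{lemma}
\begin{proof}
For the first claim we may enlarge $Y$ to $Z^1(W,\Gd)/\Gd$, where $W$ is a discretization of a quotient of $W_E$. By \cite[Theorem VIII.5.1]{FS}, $\Perf(Y)$ is generated by $\Perf(B\Gd)$, and $\oo(Z^1(W,\Gd))$ is the sifted colimit in $\IndPerf(B\Gd)$ of the $\oo(Z^1(F_n,\Gd))=\oo(\Gd^n)$, over all maps $F_n\to W$ from free groups. The module $\oo(\Gd^n)\otimes\Hom_\Lambda(V,V')$ has a good filtration, so it has no higher cohomology. Hence $\RHom(V,V')$ is connective, and therefore lies in degree $0$. Each of its elements comes from some $\gamma_1,\dots,\gamma_n\in W$ and an equivariant function $u\colon\Gd^n\to\Hom_\Lambda(V,V')$.

Extend $u$ by zero to $(\Gd\rtimes Q)^n$. Let $(\Gd\rtimes Q)^{n+1}$ act on functions $h\colon(\Gd\rtimes Q)^n\to V'$ by
\[
(g\cdot h)(x_1,\dots,x_n)=g_0\,h(g_0^{-1}x_1g_1,\dots,g_0^{-1}x_ng_n).
\]
Put $\alpha(v)=u(-)v$, let $V_I$ be a subrepresentation of finite rank containing the image of $\alpha$, and let $\beta$ be evaluation at $1$. Our element is $\beta\circ(1,\gamma_1,\dots,\gamma_n)\circ\alpha$.

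Tilting modules generate $\Perf(B\Gd)$. So $\T_Y$ is an additive category of compact generators with discrete mapping spectra, and $\IndPerf(Y)$ is the category of additive presheaves of spectra on it. This gives the second claim.
\end{proof}

Let $P=MN$ be a parabolic subgroup with $M$ standard. Let $\lambda\colon M\to\Gm$ be the determinant of the action on $\Lie N$. It is also a cocharacter of $Z(\Md)^\Gamma$, with centralizer $\Md$ in $\Gd$. A smooth character $\theta$ of $E^\times$, viewed as a character of $W_E$, gives a map
\[
\iota\colon X_M\to X_G,\qquad\varphi\mapsto(\lambda\circ\theta)\cdot\varphi .
\]

\begin{lemma}\label{lem:twist}
For every connected component $Y$ of $X_M$ there is $\theta\colon E^\times\to\mu_{p^\infty}(\Lambda)$ such that $\iota$ maps $Y$ isomorphically onto a connected component of $X_G$. This isomorphism matches the two categories $\Coh_{\nilp}$.
\end{lemma}
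\begin{proof}
Choose an open subgroup $\mathcal P$ of wild inertia, normal in $W_E$, which acts trivially on $\Gd$ and on which all parameters in $Y$ are trivial. Its image in $E^\times$ is open. The group of principal units surjects onto $\mathbb Z_p$, so we can make $\theta(\mathcal P)$ as large as we like. Arrange that the weights of $\lambda$ on a faithful representation of $\Gd$ remain distinct modulo $|\theta(\mathcal P)|$. Then $\varrho=\lambda\circ\theta|_{\mathcal P}$ has centralizer $\Md$.

The scheme of homomorphisms from a finite $p$-group to $\Gd$ is smooth, with open and closed orbits \cite[Appendix A]{DHKM1}. So the parameters whose restriction to $\mathcal P$ is conjugate to $\varrho$ form an open and closed substack of $X_G$, isomorphic to $\{\varphi:\varphi|_{\mathcal P}=\varrho\}/\Md$. For such a $\varphi$ and $w\in W_E$, both $\varphi(w)\rtimes w$ and $1\rtimes w$ centralize $\varrho$. Hence $\varphi$ has values in $\Md$. Thus $\iota$ identifies $Z^1(W_E/\mathcal P,\Md)/\Md$ with this substack.

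The fibers of $\Sing$ lie in the $\varrho$-invariants $\check{\mathfrak m}^*\subset\gd^*$. It remains to see that a nonzero $\xi\in\check{\mathfrak m}^*$ that is nilpotent for $\Gd$ is nilpotent for $\Md$. Kempf's parabolic subgroup \cite{Kem} attached to $\xi$ contains $\lambda(\Gm)$, which fixes $\xi$. Each of its maximal tori contains a cocharacter contracting $\xi$ to $0$. A maximal torus containing $\lambda(\Gm)$ lies in $\Md$.
\end{proof}

The rest of this section is used only for central tori.

\begin{lemma}\label{lem:bound}
Assume \textup{(GF)}. Let $\check H\subset\Gd$ be a $Q$-stable connected reductive subgroup containing $\Gd_{\der}$, and let $Z\subset Z^1(W_E,\check H)$ be quasi-compact, open and closed. Let $\cM=\bigoplus_d\cM_d$ be a finitely generated graded $\check H$-equivariant module over $\oo(Z)\otimes\Sym(\gd)$.
\begin{enumerate}
\item $H^i(\check H,\cM)=0$ for $i\gg0$.
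\item Suppose that at each geometric point $(\varphi,\xi)$ of the support, $\xi$ is nilpotent and $W_E$ acts on it by scalars through $\varphi$. Then $H^*(\check H,\cM_d)=0$ for $d\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Lambda$ is a discrete valuation ring with uniformizer $\varpi$, it suffices to treat $\cM/\varpi$, $\cM[\varpi]$ and $\cM[1/\varpi]$. So let $\Lambda$ be a field. Embed $Z$ in $\check H^n$ and put $S=\oo(\check H^n)\otimes\Sym(\gd)$. This algebra has a good filtration, so $H^*(\check H,S)=S^{\check H}$. By \cite{TvdK}, the cohomology of a finitely generated equivariant $S$-module is finitely generated over $H^*(\check H,S)$. This gives (1).

For (2) it is now enough that invariants of positive degree vanish on the support. Let $(\varphi,\xi)$ be a point of the support with $\xi\ne0$. Form Kempf's parabolic of $\xi$ using a $Q$-invariant norm on cocharacters. It depends only on the line through $\xi$, so it is normalized by all $\varphi(w)\rtimes w$. After conjugation it is standard. It is then $Q$-stable and contains the values of $\varphi$, and its optimal cocharacter $\tau$ in the standard torus is $Q$-invariant. So $\lim_{t\to0}\tau(t)(\varphi,\xi)$ exists and has second coordinate $0$. Hence every invariant of positive degree vanishes at $(\varphi,\xi)$.
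\end{proof}

Over $\overline{\mathbb Q}_\ell$, the first part of the next statement is a theorem of Hansen and Mann \cite{HM}.

\begin{proposition}\label{prop:koszul}
Assume \textup{(GF)}.
\begin{enumerate}
\item $\Coh^{\qc}_{\nilp}(X_G)\subset\Coh^{\hf}(X_G)$.
\item For $F\in\Coh^{\qc}(X_G)$ and $m\geq1$ there is a map $\widetilde F\to F$ with $\widetilde F\in\Coh^{\qc}_{\nilp}(X_G)$ whose cone is a finite extension of objects $F[i]$ with $i\geq m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemma \ref{lem:bound} and the spectral sequence
\[
E_2^{a,b}=H^a(\Gd,\Ext^b_Z(F,F'))\Rightarrow\Ext^{a+b}_{X_G}(F,F').
\]
For (2) take $F'=F$. The spectral sequence is then multiplicative. It has finitely many nonzero columns, and those with $a>0$ are $\ell$-power torsion. A homogeneous invariant $\eta\in\Sym(\gd)$ defines a central element of $E_2^{0,*}$. By the Leibniz rule, all sufficiently divisible powers of $\eta$ lift to $\Ext^*_{X_G}(F,F)$.

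Choose homogeneous invariants $\eta_1,\dots,\eta_s$ of positive degree that cut out the nilpotent cone. Put $F_0=F$. Let $F_i$ be the fiber of a map $F_{i-1}\to F_{i-1}[m_i]$ that lifts a power of $\eta_i$, with $m_i\ge m$. Then $\eta_1,\dots,\eta_i$ vanish on the singular support of $F_i$, and we take $\widetilde F=F_s$.
\end{proof}

\section{Geometric preparations}
Consider $\Bun_M\xleftarrow{\fq}\Bun_P\xrightarrow{\fp}\Bun_G$. Let $\mathrm{IC}$ be the pullback to $\Bun_P$ of $\delta_P^{1/2}$, shifted by $\dim\Bun_P$, and put
\[
\Eis_P=\fp_!(\fq^*(-)\otimes\mathrm{IC}),\qquad\CT_P=\fq_!(\fp^*(-)\otimes\mathrm{IC}).
\]
On $\D(M(E))$ the functor $\Eis_P$ is normalized induction $\Ind_P^G$. Write $r_P$ for the normalized Jacquet functor and $P^-$ for the opposite parabolic. We use the following known results.
\begin{itemize}
\item[(E1)] $\Eis_P$ preserves compact objects, and its right adjoint is $\CT_{P^-}$. If $A$ is compact, so is the restriction of $\CT_PA$ to each connected component of $\Bun_M$ \cite[Theorem 1.2.1]{HHS}.
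\item[(E2)] The right adjoint of $\Ind_P^G$ is $r_{P^-}$ \cite{DHKM2}.
\item[(W1)] Each summand in the depth decomposition of $\W_G$ is a finitely generated projective representation \cite[\S5]{DHKM3}.
\item[(W2)] If $P^-$ is standard, then $r_P\W_G\cong\W_M$; see \cite[Theorem 2.2]{BH} and \cite[\S5]{DHKM3}.
\end{itemize}

\begin{lemma}\label{lem:ff}
If Conjecture \ref{conj} holds over a component $Y$ of $X_G$, then $\W_{G,Y}$ is compact and $a_G$ is fully faithful on $\Perf(Y)$.
\end{lemma}
\begin{proof}
Let $A$ be compact with $c_GA\cong\oo_Y$. The adjoint map $u\colon\W_{G,Y}\to A$ induces an isomorphism on $\RHom(-,B)$ for all compact $B$. By (W1), the projection of $\W_{G,Y}$ to each of its depth summands factors through $u$. So these summands are retracts of $i_1^*A$, which has bounded depth, and almost all of them vanish. Thus $\W_{G,Y}$ is compact and $u$ is an isomorphism. Since perfect complexes are dualizable, $c_G$ is $\Perf(Y)$-linear. Hence the unit $V\to c_Ga_GV$ is an isomorphism for all $V\in\Perf(Y)$.
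\end{proof}

The \emph{degree} of an $M$-bundle is the degree of the line bundle attached to $\lambda$. Let $\Omega\subset\Bun_M$ be the open locus where the vector bundle attached to $\Lie N$ has only positive slopes, and let $\Omega_n$ be its part of degree $n$. The next lemma has a well-known analogue over algebraic curves \cite{DG}.

\begin{lemma}\label{lem:cusp}
The map $\fq^{-1}(\Omega)\to\Omega$ is bijective on points, and pullback along it is an equivalence on $\D$. The map $\fp$ identifies the stacks $\fq^{-1}(\Omega_n)$ with pairwise disjoint locally closed substacks $\Sigma_n\subset\Bun_G$.
\end{lemma}
\begin{proof}
Over $\Omega$, the twist of $N$ is an iterated extension of vector bundles with positive slopes. So the section $s\colon\Omega\to\fq^{-1}(\Omega)$ is surjective, and it is a tower of torsors under positive Banach--Colmez spaces. Hence $s^*$ is fully faithful, as in \cite[Proposition V.2.1]{FS}. Since $s^*\fq^*=\mathrm{id}$, the first assertion follows.

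Embed $G/P$ in $\mathbb P(V)$, where $V$ is the Weyl module with a line on which $P$ acts by $\lambda$. Let $\mathcal E$ be a $G$-bundle at a geometric point, with slope cocharacter $\nu$ dominant for a Borel subgroup of $P$. The largest slope of $V_{\mathcal E}$ is $\langle\lambda,\nu\rangle$. It has multiplicity one if and only if $\langle\alpha,\nu\rangle>0$ for all roots $\alpha$ of $N$. Let $\Sigma_n$ be the locus where it has multiplicity one and equals $n$. In terms of the two largest slopes $s_1\ge s_2$, this is the closed subset $s_1=n$ of the open set where $s_1\le n$ and $s_1+s_2<2n$. As $P$-bundles over $\Omega$ split, $\fp$ maps $\fq^{-1}(\Omega_n)$ to $\Sigma_n$.

Conversely, let $S\to\Sigma_n$ be a map from a perfectoid space. The projectivized Banach--Colmez space of $V_{\mathcal E}(-n)$ is proper over $S$ \cite[Proposition II.2.16]{FS}. It maps bijectively to $S$ on geometric points, so isomorphically. Thus $V_{\mathcal E}$ has a unique line subbundle of degree $n$. At geometric points this line comes from the Harder--Narasimhan reduction, so it satisfies the equations of $G/P$. These equations then hold on the whole relative curve, which is reduced. The resulting $P$-reduction gives the inverse map.
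\end{proof}

\section{Spectral description of twisted Eisenstein series}
Fix $Y$ and $\theta$ as in Lemma \ref{lem:twist}, and identify $Y$ with $\iota(Y)$. Thus $\Perf(Y)$ acts on both $\D(\Bun_M)_Y$ and $\D(\Bun_G)_Y$. The category $\T_Y$ is always formed using $\Gd$. Let $\chi$ be the pullback of $\theta$ along
\[
\Bun_M\xrightarrow{\lambda}\Bun_{\Gm}=\mathbb Z\times[*/E^\times]\to[*/E^\times],
\]
and for $A\in\D(\Bun_M)_Y$ put
\[
\Phi(A)=\Eis_P(A\otimes\chi),\qquad\Phi^-(A)=\Eis_{P^-}(A\otimes\chi).
\]
Replacing $(P,\lambda,\theta)$ by $(P^-,\lambda^{-1},\theta^{-1})$ changes neither $\chi$ nor $\iota$. So all statements in this section also hold with $\Phi$ and $\Phi^-$ exchanged.

The central cocharacter $\lambda$ grades sheaves on $Y$. We call this grading the \emph{degree}, with the sign chosen so that a bundle of degree $n$ raises degrees on $\Bun_M$ by $n$ \cite[Lemma 5.3.2]{Zou22}. A representation $V$ of $(\Gd\rtimes Q)^I$ gives a $W_E^I$-equivariant bundle $\bigoplus_nV_n$ on $Y$.

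The following filtration goes back to Braverman and Gaitsgory \cite{BG}. For Borel subgroups on the Fargues--Fontaine curve it is in \cite[\S6]{Ham}. The calculation below is the one in the proof of \cite[Theorem IX.7.2]{FS}.

\begin{lemma}\label{lem:filt}
The functor $T_V\circ\Phi$ has a finite $W_E^I$-equivariant filtration with graded pieces $\Phi(V_n*-)$. After forgetting the $W_E^I$-action, the filtration and the identification of its graded pieces depend only on the restriction of $V$ to the diagonal $\Gd$, and are functorial in this restriction.
\end{lemma}
\begin{proof}
Write $h_1,h_2$ for the two maps out of a Hecke stack, and $S_V$ for the Satake sheaf. By base change, $T_V\Phi(A)$ is the $!$-pushforward along $h_2$ of
\[
(\fq^*(A\otimes\chi)\otimes\mathrm{IC})\boxtimes S_V\quad\text{on}\quad\Bun_P\times_{\Bun_G,h_1}\Hck_G^I .
\]
The semi-infinite orbits \cite[VI.3]{FS} stratify this stack by the parts of $\Hck_P^I$ on which the degree changes by a fixed integer $n$. Only finitely many of them meet the support of $S_V$. Excision gives the filtration.

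The map $h_2$ on $\Hck^I_P$ factors through
\[
g\colon\Hck_P^I\to\Hck_M^I\times_{h_2,\Bun_M}\Bun_P,
\]
which is locally $\mathrm{Gr}_P^I\to\mathrm{Gr}_M^I$. The first tensor factor above is pulled back from $\Hck_M^I$. The sheaf $g_!S_V$ is the pullback of the constant term of $S_V$. By \cite[IX.7.1]{FS}, this constant term is the Satake sheaf of $V|_{(\Md\rtimes Q)^I}$, up to the degree shift and a cyclotomic twist.

It remains to move $\chi\otimes\mathrm{IC}$ from $h_1$ to $h_2$. This produces a shift and, by class field theory \cite[IX.6.5]{FS}, a twist of each leg by $\lambda\circ(\theta|\cdot|^{1/2})$. The shifts cancel, and $|\cdot|^{1/2}$ cancels the cyclotomic twist.\footnote{A leftover unramified twist would compose $\iota$ with an automorphism of $Y$ and would not affect the arguments below.} The character $\theta$ turns the standard map $X_M\to X_G$ into $\iota$. By the projection formula and base change, the graded pieces are $\Phi(V_n*-)$.

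Every step is functorial in the Satake sheaf and commutes with base change in the legs. Restricting to a geometric point of the diagonal gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:equivariant}
The functor $\Phi$ takes values in $\D(\Bun_G)_Y$. For $V\in\T_Y$ there are isomorphisms of functors
\[
\Phi(V*-)\cong V*\Phi(-),
\]
which are natural in $V$ in the homotopy category of functors.
\end{theorem}
\begin{proof}
Let $\Xi_V$ be the filtered functor of Lemma \ref{lem:filt}. By that lemma, an excursion map $u\colon V\to V'$ has a \emph{lift}. By this we mean a homotopy class $\tilde u\colon\Xi_V\to\Xi_{V'}$ with underlying map $u*\Phi(-)$ and graded pieces $\Phi(u_n*-)$, where $u_n$ is the degree $n$ part of $u|_Y$.

For $V=V'=1$ there is only one graded piece, so an excursion operator acts on $\Phi$ through its restriction to $Y$. Let $Y'$ be another component of $X_G$. By Lemma \ref{lem:tilt}, some linear combination of excursion operators is $0$ on $Y$ and $1$ on $Y'$. Hence $\Phi(A)_{Y'}=0$, which is the first claim.

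By Lemma \ref{lem:tilt} again, every map in $\T_Y$ has a lift. For fixed $V$, the pairs $(u,\tilde u)$ form a ring that surjects onto $\End_Y(V)$. Its kernel consists of filtered maps that vanish on all graded pieces, so it is a nilpotent ideal. The projectors $e_n$ onto $V_n$ are elements of $\End_Y(V)$, and therefore lift to orthogonal idempotents $\tilde e_n$ with sum $1$. The summand $\tilde e_n\Xi_V$ has only one nonzero graded piece. This gives an isomorphism
\[
e_n(V*\Phi(-))\cong\mathrm{gr}^n\,\Xi_V=\Phi(V_n*-),
\]
and we take the sum over $n$.

Every $u\colon V\to V'$ preserves degrees, so $u=\sum_ne'_nue_n$. The map $\tilde e'_n\tilde u\tilde e_n$ is a map between filtered objects with a single graded piece, in the same position. Its underlying map is therefore identified with its graded piece $\Phi(u_n*-)$. This proves naturality.
\end{proof}

Let $\Psi,\Psi^-\colon\D(\Bun_G)_Y\to\D(\Bun_M)_Y$ be the right adjoints of $\Phi,\Phi^-$. By (E1), $\Psi^-=(\chi^{-1}\otimes\CT_P(-))_Y$, and similarly for $\Psi$.

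\begin{corollary}\label{cor:translate}
Let $A,B\in\D(\Bun_M)_Y$ be compact.
\begin{enumerate}
\item If $A,B$ are homogeneous of the same degree, then $\Phi$ induces $\RHom(A,B)\cong\RHom(\Phi A,\Phi B)$.
\item If $A,B$ are nonzero and homogeneous of different degrees, then $\Phi A\not\cong\Phi B$.
\item The support of $\Psi^-\Phi A$ is contained in that of $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\mu\colon\Gm\to Z(M)$ be defined over $E$ and pair positively with the roots of $N$. One of the characters $\pm\mu$ of $\Md$ gives a line bundle $\cL$ on $Y$ that acts on $\D(\Bun_M)$ as translation by the central bundle $\mu_*\oo(1)$. This character is an extreme $\lambda$-weight space of the indecomposable tilting $\Gd$-module with that extreme weight. Hence $\cL$ is a summand of an object of $\T_Y$. By Theorem \ref{thm:equivariant}, $\Phi$ and $\Phi^-$ commute with the autoequivalences $\cL*-$. So do their right adjoints.

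A high power of $\cL$ moves any finite subset of $|\Bun_M|$ into $\Omega$. For (1) and (2) we may therefore assume that $A$ and $B$ are supported on $\Omega$. By Lemma \ref{lem:cusp}, on sheaves supported on $\Omega_n$ the functor $\Phi$ is an equivalence onto $\D(\Sigma_n)$ followed by extension by zero. Both claims follow.

For (3), let $b$ lie outside the support of $A$. We may assume that $b$ and this support both lie in $\Omega$. By Lemma \ref{lem:cusp}, $\Phi A$ vanishes on $\fp(\fq^{-1}(b))$. So $\CT_P\Phi A$ vanishes at $b$.
\end{proof}

\section{Compatibility with Levi subgroups}\label{sec:levi}
We keep the setting of the previous section. Assume that $P$ is a maximal proper parabolic, that $P^-$ is standard, and that Conjecture \ref{conj} holds for $G$ over the single component $Y$. Let
\[
\mathbf i,\mathbf i^-\colon\D(M(E))_Y\to\D(G(E))_Y
\]
be the restrictions of $\Phi,\Phi^-$, and put $\mathbf r=(\chi^{-1}\otimes r_P(-))_Y$. Then $\mathbf r$ is left adjoint to $\mathbf i$, and by (E2) it is right adjoint to $\mathbf i^-$.

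A priori $\D(\Bun_M)_Y$ could be zero. We exclude this using a valuation on the coefficient field, an idea taken from \cite{Dat05}.

\begin{lemma}\label{lem:nonzero}
There are an algebraically closed field $\kappa$, a map $\oo(Y)\to\kappa$, and a smooth $\kappa$-representation $\Pi$ of $G(E)$ with the following properties. We have $\End(\Pi)=\kappa$ and $\mathbf r\Pi\ne0$, and $\Pi$ contains an irreducible subquotient $\pi$ of the cohomology of $\W_{G,Y}\otimes^{\mathbb L}_{\oo(Y)}\kappa$.
\end{lemma}
\begin{proof}
We use that Fargues--Scholze parameters are compatible with twisting and parabolic induction \cite[Theorem IX.0.5]{FS}. Let $Y^\theta\subset X_M$ be the twist of $Y$ by $\lambda\circ\theta$, and let $k$ be an algebraically closed $\Lambda$-field with $Y(k)\neq\emptyset$. Choose a minimal standard Levi subgroup $M_1\subset M$ such that some parameter $\varphi_1$ with values in $\Md_1(k)$ lies in $Y^\theta$. We may take $\varphi_1$ semisimple. Let $\lambda_1$ be a cocharacter of $Z(\Md_1)^\Gamma$ with centralizer $\Md_1$ in $\Gd$.

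Put $\kappa=\overline{k(t)}$, with a valuation $v$ that is trivial on $k$ and has $v(t)=1$. Let $\varphi\in Y^\theta(\kappa)$ be the unramified twist of $\varphi_1$ by $\lambda_1(t)$. It defines $\oo(Y)\to\kappa$. By Lemma \ref{lem:ff},
\[
\RHom(\W_{G,Y},\W_{G,Y}\otimes^{\mathbb L}_{\oo(Y)}\kappa)=\kappa .
\]
So the cohomology of the second argument has an irreducible subquotient $\pi$, and its parameter is $\varphi$.

Embed $\pi$ in $\Pi=\Ind_{P'}^G\sigma$, with $\sigma$ an irreducible cuspidal representation of a standard Levi subgroup $L$. An irreducible cuspidal representation whose central character has finite order is defined over the algebraic closure of the prime field \cite[II.4.9]{Vig}. Hence $\sigma$ is the unramified twist of a representation $\sigma_0$ over $k$ by some $\zeta\in X^*(L)^\Gamma\otimes\kappa^\times$.

An element of $\Gd(\kappa)$ grades each representation of $\Gd$ by the valuations of its eigenvalues. This attaches to it a rational cocharacter, compatibly with conjugation. Apply this to the value of a parameter on $\mathrm{Frob}^m$, where $\mathrm{Frob}^m$ is trivial in $Q$. We get $m\lambda_1$ for $\varphi$ and $m\,v(\zeta)$ for $\varphi_\sigma$. So $\lambda_1$ and $v(\zeta)$ are conjugate. Being $\Gamma$-invariant, they are conjugate under the relative Weyl group. After conjugating $(P',L,\sigma)$ we may assume that $v(\zeta)=\lambda_1$ and that $L$ is a standard Levi subgroup of $M_1$.

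An element of $\Gd(\kappa)$ conjugating $\varphi_\sigma$ to $\varphi$ now centralizes $\lambda_1$, so it lies in $\Md_1$. Hence $\varphi_\sigma$ lies in $Y^\theta$. So does $\varphi_{\sigma_0}$, because $\zeta$ lies in a torus. Minimality gives $L=M_1$.

The conjugates of $\sigma$ under $N_G(L)(E)/L(E)$ have distinct central characters, since the conjugates of $\lambda_1$ are distinct. The geometric lemma therefore gives $\End(\Pi)=\kappa$. It also shows that $\Ind_{P'\cap M}^M\sigma$ is a subquotient of $r_P\Pi$. This representation has parameter in $Y^\theta$, so $\mathbf r\Pi\neq0$.
\end{proof}

\begin{proposition}\label{prop:equiv}
The functors $\Phi,\Phi^-\colon\D(\Bun_M)_Y\to\D(\Bun_G)_Y$ are equivalences.
\end{proposition}
\begin{proof}
The proofs are the same, so consider $\Phi$. Put $\cC=\D(\Bun_M)^\omega_Y$, which is nonzero by Lemma \ref{lem:nonzero}. Using (E1) and $c_G$, regard $\Phi$ as a functor $\cC\to\Coh_{\nilp}(Y)$. Both categories are graded by degree.

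For $e\in\mathbb Z$, let $\cC^e$ consist of those $A=\bigoplus A_n$ for which each $\Phi(A_n)$ has degree $n+e$. By Corollary \ref{cor:translate}(1), the degree decomposition of $\Phi(A_n)$ lifts to $A_n$. Thus $\cC$ is the orthogonal sum of the $\cC^e$. Objects of different degrees are orthogonal on both sides, so $\Phi$ is fully faithful on each $\cC^e$. Its image $\mathcal I^e$ is thick. By Theorem \ref{thm:equivariant} it is stable under tensoring with $\T_Y$, and hence with $\Perf(Y)$.

The inclusion $\mathcal I^e\subset\Coh_{\nilp}(Y)$ has a right adjoint. Indeed, let $F$ have degree $m$. As $P$ is maximal, a component of $\Bun_M$ is determined by its degree and its image in $\pi_0\Bun_G$. So $(\Psi F)_{m-e}$ is compact by (E1), and its summand in $\cC^e$ represents $\RHom(\Phi(-),F)$ on $\cC^e$.

Suppose that $F_1\in\mathcal I^e$ and that $F_2$ lies in its right orthogonal. Then $\RHom(V\otimes F_1,F_2)=0$ for all perfect $V$, so the sheaf $R\mathcal Hom(F_1,F_2)$ vanishes. Over a noetherian local ring, $\RHom$ between nonzero bounded coherent complexes is nonzero. So $F_1$ and $F_2$ have disjoint supports.

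Apply this to the adjunction triangle $F_1\to\oo_Y\to F_2$. Since $Y$ is connected, $\oo_Y$ lies either in $\mathcal I^e$ or in its right orthogonal. As $\oo_Y$ has full support, the other of these two categories is zero. Thus $\mathcal I^e$ is zero or everything.

If $\mathcal I^e$ were everything for two values of $e$, then $\oo_Y$ would have preimages in two different degrees. This contradicts Corollary \ref{cor:translate}(2). So $\cC=\cC^e$ for one $e$, and $\Phi$ is an equivalence on compact objects. It preserves colimits, so it is an equivalence.
\end{proof}

\begin{proposition}\label{prop:whit}
We have $\Phi(\W_{M,Y})\cong\W_{G,Y}$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:equiv}, $\mathbf i$ and $\mathbf i^-$ are fully faithful. By Corollary \ref{cor:translate}(3), the autoequivalence $(\Phi^-)^{-1}\Phi$ and its inverse preserve $\D(M(E))_Y$. So $\mathbf i$ and $\mathbf i^-$ have the same image $\mathcal J$. Both orthogonals of $\mathcal J$ therefore equal $\ker\mathbf r$, and
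\[
\D(G(E))_Y=\mathcal J\times\ker\mathbf r .
\]
Let $\epsilon$ be the central idempotent of $\D(G(E))$ that cuts out $\mathcal J$. In the notation of Lemma \ref{lem:nonzero}, it acts on $\Pi$ by a nonzero idempotent of $\kappa$. So it acts as $1$ on $\pi$, and it cannot act as $0$ on $\W_{G,Y}$. The ring $\End(\W_{G,Y})=\oo(Y)$ has no nontrivial idempotents. Hence $\W_{G,Y}\in\mathcal J$, that is, $\W_{G,Y}\cong\mathbf i\,\mathbf r\,\W_{G,Y}$.

By adjunction, $\mathbf r$ kills the summands of $\W_G$ over the other components. As $\chi$ is trivial on $(U\cap M)(E)$, (W2) gives $\mathbf r\W_{G,Y}\cong(\chi^{-1}\otimes\W_M)_Y\cong\W_{M,Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
By induction we may assume that $M$ is maximal. Fix a component $Y$ of $X_M$ and choose $\theta$ as in Lemma \ref{lem:twist}. Theorem \ref{thm:equivariant} and Proposition \ref{prop:whit} give isomorphisms $\Phi a_M(V)\cong a_G(V)$ for $V\in\T_Y$, natural in the homotopy category. By Lemmas \ref{lem:tilt} and \ref{lem:ff}, the mapping spaces between these objects are discrete. So $\Phi a_M$ and $a_G$ are isomorphic as functors on $\T_Y$, and then on $\IndPerf(Y)$ by Lemma \ref{lem:tilt}.

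Passing to right adjoints gives $c_M\cong c_G\circ\Phi$ over $Y$. Since $\Phi$ is an equivalence and $\iota$ matches the nilpotence conditions, both parts of the conjecture for $M$ over $Y$ follow from those for $G$.
\end{proof}

\section{The case of central tori}\label{sec:tori}
Let $D\subset G$ be a central torus and $G'=G/D$. The map $f\colon\Bun_G\to\Bun_{G'}$ is a $\Bun_D$-torsor \cite[Lemma III.2.10]{FS}. So $f^*$ is conservative and has a left adjoint $f_\natural$, and the objects $f_\natural A$ with $A$ compact generate $\D(\Bun_{G'})^\omega$ as a thick subcategory. Dually, $z\colon X_{G'}\to X_G$ is the derived base change of the trivial parameter $y\colon\Spec\Lambda\to X_D$, and is affine.

The functor $f_\natural$ is linear over $\Perf(X_G)$. This is \cite[Proposition 5.8]{Zou26}, based on \cite[Theorem IX.6.1]{FS}; the proof makes no use of $H^1(E,D)$. Both Whittaker sheaves are pushed forward from $[*/U(E)]$, so $f_\natural\W_G\cong\W_{G'}$. Writing $z^*,z_*$ for the adjoint functors on $\IndPerf^{\qc}$, we obtain
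\[
f_\natural a_G\cong a_{G'}z^*,\qquad c_Gf^*\cong z_*c_{G'} .
\]
The functor $z_*$ is conservative, since Weyl modules extend from $\Gd'$ to $\Gd$. Moreover $z_*z^*\cong\A\otimes-$, where $\A$ is the pullback of $y_*\Lambda$ to $X_G$ \cite[Lemma 5.6]{Zou26}. This too holds for every $D$. Indeed, \cite[Theorem VIII.5.1]{FS} reduces it to free groups, where it is base change along the orbit map $\check D\to\check D^n$, which has finite Tor-dimension.

Let $K\subset D(E)$ be the maximal pro-$p$ subgroup, let $R=\Lambda[D(E)/K]$, and let $r$ be the rank of $D(E)/K$. By \cite{Zou22}, $X_D$ is a $\check D^\Gamma$-gerbe over the scheme of characters of $D(E)$, in which $\Spec R$ is open and closed. Hence
\begin{equation}\label{eq:A}
\A\cong\bigoplus_{\beta\in X^*(\check D^\Gamma)}\cL_\beta\otimes^{\mathbb L}_R\Lambda .
\end{equation}
Here $\cL_\beta$ is the line bundle attached to an extension of $\beta$ to $\check D$, restricted to the preimage of $\Spec R$. The spectral action of $D(E)\subset\oo(X_D)^\times$ on sheaves is its central action \cite[IX.6]{FS}.

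The first isomorphism below extends the comparison of geometric and spectral actions in \cite[\S4]{Zou26}. The second replaces banality.

\begin{lemma}\label{lem:monad}
For $B\in\D(\Bun_G)$, the natural map $\A*B\to f^*f_\natural B$ is an isomorphism. If $B$ is compact, then
\[
\A*B\cong\prod_\beta\RHom_R(\Lambda,\cL_\beta*B)[r].
\]
In particular $f^*f_\natural B$ is then a limit of compact objects.
\end{lemma}
\begin{proof}
We have $\Bun_D=\coprod_\beta[*/D(E)]$. By base change, $f^*f_\natural B$ is the sum over $\beta$ of the derived $D(E)$-coinvariants of the translates $t_\beta B$. All terms in the lemma vanish if $B$ has no $K$-invariants, so assume that $K$ acts trivially. With a suitable sign in the indexing, the Hecke operator $\cL_\beta*-$ is then $t_\beta$. The isomorphism $f_\natural(\cL_\beta*B)\cong f_\natural B$ given by linearity is, by its construction, the one induced by $ft_\beta\cong f$. So the composite
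\[
t_\beta B\to\A*B\to f^*f_\natural B
\]
is the canonical map to the coinvariants in the summand $\beta$.

It suffices to prove the first claim for the generators $B=i_{b!}\cind_{K_1}^{G_b(E)}\Lambda$, with $K_1\supset K$ open and pro-$p$. Each $t_\beta B$ is then a representation on one stratum that is free over $R$. By \eqref{eq:A}, both sides are concentrated in degree $0$, and both are the quotient of $\bigoplus t_\beta B$ by the augmentation ideal of $R$. Our map is compatible with the two quotient maps, so it is an isomorphism.

For the second claim, note that $\RHom_R(\Lambda,R)\cong\Lambda[-r]$. This gives a natural map
\[
B\otimes^{\mathbb L}_R\Lambda\to\RHom_R(\Lambda,B)[r],
\]
and the corresponding map of $R$-modules is an isomorphism for projective modules. Take $B$ as above, and apply $\RHom(A,-)$ for a compact generator $A=i_{b'\sharp}\cind_{K_2}^{G_{b'}(E)}\Lambda$. Here $i_{b'\sharp}$ is the left adjoint of $i_{b'}^*$ and $K_2$ is open and pro-$p$. The $R$-module $\RHom(A,B)=(i_{b'}^*B)^{K_2}$ is projective. So the map is an isomorphism for these $B$, and hence for all compact $B$.

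Finally, $\pi_0\Bun_D\to\pi_1(G)_\Gamma$ has finite kernel. Each component of $\Bun_G$ therefore meets only finitely many summands of $\A*B$, and the sum is a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}(1)]
Let $A,B\in\D(\Bun_G)$ be compact. We first show that $\A\otimes c_GA\to c_G(\A*A)$ is an isomorphism. Evaluating on $V\in\Perf^{\qc}(X_G)$, we must commute $\RHom(\W_G,-)$ with the colimit defining $\A*(V^\vee*A)$. Only finitely many $\beta$ contribute to the stalk at $1$, so the stalks of all terms of this colimit have uniformly bounded depth. By (W1) we may replace $\W_G$ by a compact summand, and the claim follows.

By Lemma \ref{lem:monad} and conservativity of $z_*$, the natural map
\begin{equation}\label{eq:mate}
z^*c_GA\to c_{G'}f_\natural A
\end{equation}
is therefore an isomorphism. By adjunction, the map induced by $c_{G'}$ on $\RHom(f_\natural A,f_\natural B)$ is now identified with
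\[
\RHom(A,f^*f_\natural B)\to\RHom(c_GA,c_Gf^*f_\natural B).
\]
This is an isomorphism, because $c_G$ preserves limits and $f^*f_\natural B$ is a limit of compact objects.
\end{proof}

From now on we assume the full conjecture for $G$.

\begin{lemma}\label{lem:image}
Derived pullback along $z$ sends $\Coh^{\qc}_{\nilp}(X_G)$ to $\Coh^{\qc}_{\nilp}(X_{G'})$. These pullbacks generate $c_{G'}(\D(\Bun_{G'})^\omega)$ as a thick subcategory.
\end{lemma}
\begin{proof}
Let $F\in\Coh^{\qc}_{\nilp}(X_G)$. Write $jF=c_GA$ with $A$ compact, and put $\cN=z^*jF\cong c_{G'}f_\natural A$. Lemma \ref{lem:monad} gives $z_*\cN\cong j\cN_1$, where
\[
\cN_1=\prod_\beta\RHom_R(\Lambda,\cL_\beta\otimes F)[r]
\]
is bounded below. Base change gives $z_*\rho\cN\cong\rho z_*\cN\cong\cN_1$. So the unit $\cN\to j\rho\cN$ is an isomorphism after applying $z_*$, and hence is an isomorphism. Moreover the quasi-coherent pullback $\rho\cN$ of $F$ is bounded below, and therefore coherent. With \eqref{eq:mate} this proves the statement on generation.

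Let $Z'\to Z$ be the map of cocycle schemes over the support of $F$. The action of $\gd$ on $F|_Z$ by degree two operators is given by the Atiyah class, which is functorial. So the operator of $x\in\gd'\subset\gd$ on $F|_{Z'}$ is the pullback of its operator on $F|_Z$. A $\Gd'$-invariant of positive degree in $\Sym(\gd')$ is also $\Gd$-invariant. It acts nilpotently on $F|_Z$, and hence on $F|_{Z'}$. Thus the pullback has nilpotent singular support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}(2)]
We first replace $z$ by a finite map. Let $T_0\subset Z(\Gd)^\Gamma$ and $\Delta_0\subset\check D^\Gamma$ be the maximal subtori. The first surjects onto the second. Put
\[
X_1=Z^1(W_E,\Gd')/(\Gd'T_0),\qquad S=Z^1(W_E,\check D)/(\check D/\Delta_0).
\]
Then $z$ factors through $z_1\colon X_1\to X_G$, which is the derived base change of the finite map $\Spec\Lambda\to S$. Sheaves on $X_1$ decompose under $T_0$, and sheaves on $X_{G'}$ decompose under $T_0\cap\Gd'$. Pullback maps each factor of the first decomposition equivalently to a factor of the second, and every factor is reached. So it suffices to prove that the thick subcategory $\cC$ generated by $z_1^*\Coh^{\qc}_{\nilp}(X_G)$ equals $\Coh^{\hf}(X_1)$. In the rest of the proof all functors are quasi-coherent.

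Since $z_{1*}$ preserves coherence, Proposition \ref{prop:koszul}(1) and adjunction give $\cC\subset\Coh^{\hf}(X_1)$. Conversely, let $F\in\Coh^{\hf}(X_1)$.

Write $\Spec\Lambda\times_S\Spec\Lambda=\Spec\mathcal R$. The homotopy groups of the derived ring $\mathcal R$ are finite $\Lambda$-modules. We have $X_1\times_{X_G}X_1\cong\Spec\mathcal R\times X_1$. For an $\mathcal R$-module $\cM$, let $\cM\star F$ be the pushforward of $\cM\boxtimes F$ along the other projection to $X_1$. Then
\[
\mathcal R\star F=z_1^*z_{1*}F,\qquad\Lambda\star F=F,
\]
where $\mathcal R\to\Lambda$ is given by the diagonal.

We claim that for each $F_1\in\Coh^{\hf}(X_1)$ there is $m$ such that
\begin{equation}\label{eq:uniform}
\Ext^i(F_1,\cM\star F)=0\qquad(i>m)
\end{equation}
for all connective $\cM$ with finitely generated homotopy groups. If $\cM$ is discrete, then $\cM\star F$ is coherent, so there is a bound depending on $\cM$. The ring $\pi_0\mathcal R$ has finitely many prime ideals, and every finitely generated module is a finite extension of the corresponding quotients. So the bound is uniform for discrete $\cM$. In general $\cM\star F$ is the limit of the objects obtained from the Postnikov tower of $\cM$, and this raises the bound by at most one.

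Take $F_1=F$. Choose a finite cell $\mathcal R$-module $\cM$ with a map to $\Lambda$ whose cone lies in cohomological degrees $<-m$. By \eqref{eq:uniform}, the identity of $F$ lifts to $\cM\star F$. Thus $F$ lies in the thick subcategory generated by $z_1^*z_{1*}F$.

Call $\cN\in\QCoh(X_1)$ \emph{approximable} if every map to $\cN$ from an object of $\Coh^{\hf}(X_1)$ factors through an object of $\cC$. Proposition \ref{prop:koszul}(2) for $z_{1*}F$, together with \eqref{eq:uniform} for $\cM=\mathcal R$, shows that $z_1^*z_{1*}F$ is approximable. Approximable objects are stable under shifts and retracts.

They are also stable under extensions. Let $\cN'\to\cN\to\cN''$ be a fiber sequence with approximable outer terms, and let $F_1\to\cN$ be given. Its composite to $\cN''$ factors through some $u\colon F_1\to C''$ with $C''\in\cC$. The fiber of $u$ is homologically finite, so its map to $\cN'$ factors through some $C'\in\cC$. Then $F_1\to\cN$ factors through $F_1\sqcup_{\mathrm{fib}(u)}C'$, which is an extension of $C''$ by $C'$.

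Hence $F$ is approximable. Its identity factors through $\cC$, so $F\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}(3)]
By part (2) and Lemma \ref{lem:image}, it remains to show that $\Coh^{\qc}_{\nilp}(X_{G'})\subset\Coh^{\hf}(X_{G'})$. Let $Z'\to Z$ be quasi-compact open and closed parts of the two cocycle schemes. Let $\mathfrak z$ be the Lie algebra of the maximal central torus of $\Gd$, and let $\mathbb V\subset\Sing(Z)\times_ZZ'$ be the closed subscheme where $\xi|_{\mathfrak z}=0$. Restriction to $\gd'$ gives a linear map $\mathbb V\to\Sing(Z')$ over $Z'$. Its kernel at a point with values in an algebraically closed field $k$ is
\[
\ker\bigl(X_*(D)\otimes k(1)\to X_*(G/G_{\der})\otimes k(1)\bigr)^{W_E}.
\]
This vanishes in characteristic $0$. In characteristic $\ell$ it is $(D\cap G_{\der})(E)[\ell]\otimes k$, which vanishes by hypothesis. By Nakayama's lemma, $\mathbb V\to\Sing(Z')$ is a closed immersion.

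Every nilpotent element of $(\gd')^*$ has a unique nilpotent lift to $\gd^*$. Indeed, $\Gd$ acts trivially on the kernel of $\gd^*\to(\gd')^*$. Existence follows because the positive weight spaces of any cocharacter agree. Uniqueness follows because an orbit closure contains only one closed orbit. By uniqueness, the lift of a point of $\Sing(Z')$ lies in $\Sing(Z)$. It kills $\mathfrak z$, whose elements are invariant linear forms. So the nilpotent locus of $\Sing(Z')$ is the image of the nilpotent locus of $\mathbb V$.

Let $F,F'$ be coherent, with $F$ of nilpotent singular support. The ideal of $\mathbb V$ acts nilpotently on $\Ext^*_{Z'}(F,F')$. Its powers give a finite filtration whose graded pieces satisfy the hypotheses of Lemma \ref{lem:bound}(2), with $\check H=\Gd'$. As in Proposition \ref{prop:koszul}(1), $\RHom(F,F')$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
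The kernel contains the unipotent radical. So $H=M_0/N_0$, with $M_0$ a standard Levi subgroup and $N_0$ a connected reductive normal subgroup. Let $D$ be the intersection of $N_0$ with the standard maximal torus; it is a maximal torus of $N_0$. Its centralizer $M$ in $M_0$ is generated by the standard maximal torus and the almost simple factors of $M_0$ outside $N_0$. Thus $M$ is a standard Levi subgroup that surjects onto $H$, and $M\cap N_0=D$. Apply Theorem \ref{thm:levi} to $M\subset G$, and then Theorem \ref{thm:tori} to $D\subset M$.
\end{proof}

\section{Application to $\PGL_n$}
Call $n$ \emph{admissible} if $\ell\in\Lambda^\times$ or $\ell\nmid\gcd(n,q-1)$.

\begin{theorem}
Conjecture \ref{conj} for $\PGL_{n+1}$ implies the conjecture for $\GL_n$. The conjecture for $\GL_n$ implies
\[
\D(\Bun_{\PGL_n})^\omega\simeq\Coh^{\hf}(X_{\PGL_n}),
\]
and for admissible $n$ it implies the conjecture for $\PGL_n$. For fixed $E$ and $\Lambda$, the following are equivalent:
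\begin{enumerate}
\item the conjecture holds for $\GL_n$ for all $n$;
\item it holds for $\PGL_n$ for all admissible $n$;
\item it holds for $\PGL_n$ for infinitely many $n$;
\item it holds for $\GL_n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $(\GL_n\times\Gm)/\Gm\cong\GL_n$ is a Levi subgroup of $\PGL_{n+1}$, so Theorem \ref{thm:levi} gives the first claim. The second is Theorem \ref{thm:tori}, since $\mu_n(E)$ has an element of order $\ell$ exactly when $\ell\mid\gcd(n,q-1)$. These give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). For (4)$\Rightarrow$(1), apply Theorem \ref{thm:main}(3) repeatedly, with $M=\GL_n\times\Gm\subset\GL_{n+1}$ and $D=1\times\Gm$.
\end{proof}

In the same way, the conjecture for $\mathrm{PGSp}_{2n+2}$ implies the conjecture for its Levi subgroup $\mathrm{GSp}_{2n}$. In characteristic $0$ one can remove the connected center of any split group.

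\begin{corollary}
Let $\ell\in\Lambda^\times$. If Conjecture \ref{conj} holds for all split semisimple groups over $E$ and all their Whittaker data, then it holds for all split reductive groups over $E$.
\end{corollary}
\begin{proof}
Write a split reductive group as $H=(H_{\der}\times\Gm^r)/\mu$, with coordinates chosen so that $\mu=\prod_i\mu_{n_i}\subset\Gm^r$. Put $G=(H_{\der}\times\prod_i\mathrm{SL}_{2n_i})/\mu$, with $\mu_{n_i}$ embedded as scalars. Let $T_i\subset\mathrm{SL}_{2n_i}$ be the diagonal torus. Taking first diagonal entries maps the Levi subgroup $(H_{\der}\times\prod_iT_i)/\mu$ onto $H$, and the kernel is a central torus. Every Whittaker datum of $H$ is induced by one of $G$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{DHKM3}
\bibitem[AG]{AG} D. Arinkin and D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).
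\bibitem[BG]{BG} A. Braverman and D. Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002).
\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).
\bibitem[Dat05]{Dat05} J.-F. Dat, \emph{$\nu$-tempered representations of $p$-adic groups, I: $l$-adic case}, Duke Math. J. 126 (2005).
\bibitem[Dat17]{Dat17} J.-F. Dat, \emph{A functoriality principle for blocks of $p$-adic linear groups}, Contemp. Math. 691 (2017).
\bibitem[DHKM1]{DHKM1} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Moduli of Langlands parameters}, arXiv:2009.06708.
\bibitem[DHKM2]{DHKM2} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024).
\bibitem[DHKM3]{DHKM3} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Local Langlands in families: the banal case}, arXiv:2406.09283.
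\bibitem[DE]{DE} P. Dillery and A. Eteve, \emph{The extended Fargues--Scholze spectral action}, arXiv:2608.02708.
\bibitem[DG]{DG} V. Drinfeld and D. Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. 3 (2015).
\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[Ham]{Ham} L. Hamann, \emph{Geometric Eisenstein series, intertwining operators, and Shin's averaging formula}, arXiv:2209.08175.
\bibitem[HHS]{HHS} L. Hamann, D. Hansen and P. Scholze, \emph{Geometric Eisenstein series I: finiteness theorems}, arXiv:2409.07363.
\bibitem[HM]{HM} D. Hansen and L. Mann, \emph{The categorical local Langlands conjecture}, arXiv:2606.00983.
\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
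\bibitem[Orl]{Orl} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).
\bibitem[Sch]{Sch} P. Scholze, \emph{Geometrization of the local Langlands correspondence, motivically}, arXiv:2501.07944.
\bibitem[TvdK]{TvdK} A. Touz\'e and W. van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. 151 (2010).
\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Birkh\"auser, 1996.
\bibitem[Zou22]{Zou22} K. Zou, \emph{The categorical form of Fargues' conjecture for tori}, arXiv:2202.13238.
\bibitem[Zou26]{Zou26} K. Zou, \emph{On the action of the center in the $\ell$-adic categorical Langlands program}, arXiv:2606.22747.
\end{thebibliography}
\end{document}
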